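\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\act}{\, .\,}

\begin{document}
\title[Abstract and self-dual Ramsey theorems]{Short proofs of the abstract\\
and the self-dual Ramsey theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solecki's self-dual Ramsey theorem that relies only on the classical Ramsey theorem. A doubling of the alphabet reduces it to the dual Ramsey theorem. That theorem is then proved from one lemma, in which a color is made to depend only on the first occurrences of letters. The Hales--Jewett theorem is not used. We also prove Solecki's abstract Ramsey theorem, under its original hypotheses, by two brief inductions.
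\end{abstract}

\maketitle

\section{Introduction}

\subsection{The abstract Ramsey theorem}

In \cite{So13}, Solecki proved two principal results. The first is abstract. It says that, in structures called Ramsey domains, a pigeonhole principle implies the Ramsey property. The second, the self-dual Ramsey theorem, is a common generalization of Ramsey's theorem \cite{Ra30} and the dual Ramsey theorem of Graham and Rothschild \cite{GR71}. We prove both at full strength. The two proofs are independent, and the main simplification is in the second.

For the abstract theorem we keep Solecki's mechanism of composing witnesses to the pigeonhole principle, which he also uses in the categorical version \cite{So22}. What changes is the choice of the statements proved by induction. The two inductions in the proof of \cite[Theorem~4.1]{So13} become one. The proof of \cite[Theorem~5.3]{So13}, which builds a sequence subject to four conditions and then traverses it backwards, becomes an induction on the size of a set. Each inductive step composes just two witnesses.

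\subsection{The self-dual Ramsey theorem}

The proof of this theorem in \cite{So13} takes four rounds of the abstract theorem. It passes through products and interpretations of Ramsey domains, versions of the Hales--Jewett and Graham--Rothschild theorems for partial functions, and augmented surjections. Junge \cite{Ju25} gave another derivation, from a theorem on Ramsey degrees for trees that rests on the main lemma of \cite{So15}. Vlitas \cite{Vl13} proved an infinite version.

Our proof has three steps.
\begin{enumerate}
\item[---] Every coloring of long words can be reduced to one that does not notice when a repeated letter is replaced by the first letter of the word.
\item[---] The color of a rigid surjection then depends only on where its letters first occur, so Ramsey's theorem gives the dual Ramsey theorem.
\item[---] The dual Ramsey theorem for $2K$ and $2L$ gives the self-dual theorem for $K$ and $L$.
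\end{enumerate}
The only result we quote in the proofs is the following one.

\medskip
\noindent{\bf Ramsey's Theorem} \cite{Ra30}{\bf .} {\em For all $d>0$ and $k,l\geq 0$, if the $k$-element subsets of a large enough finite set are $d$-colored, then some $l$-element subset has all its $k$-element subsets of one color.}
\medskip

The pigeonhole argument in the first step is Shelah's \cite{Sh88}, applied to one coordinate at a time as in Tyros \cite{Ty14}. These authors make a coloring insensitive to two fixed letters and then induct on the alphabet. We use instead the letters standing in two fixed \emph{positions}. This removes the induction on the alphabet, and also the Hales--Jewett theorem \cite{HJ63}, on which the proofs of the dual theorem in \cite{Sp79} and \cite{So13} depend. The third step is a transfer of the kind formalized by Solecki's interpretations \cite{So13} and Ma\v{s}ulovi\'c's pre-adjunctions \cite{Ma18}. A related duplication of points is used in \cite[Section~4]{Ju25} to bound Ramsey degrees from below. We have not found Lemma~\ref{L:ins}, or the reduction in the third step, in the literature.

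The sections are arranged as follows.

Section~\ref{S:lang}: Rigid surjections and connections are defined, and the self-dual theorem is stated.

Sections~\ref{S:alg} and \ref{S:abs}: Ramsey domains are defined, and the abstract theorem is proved.

Section~\ref{S:self}: The self-dual theorem is proved. This section depends only on Section~\ref{S:lang}.

Section~\ref{S:rem}: We comment on variants and bounds.

\section{Injections and surjections; statement of the self-dual theorem}\label{S:lang}

\subsection{Rigid surjections}

We write $[N]=\{1,\dots,N\}$, with $[0]=\emptyset$. A $d$-coloring is a function with values in $[d]$. A function from $[L]$ to a set $\Sigma$ is also regarded as a word of length $L$, and $\Sigma^L$ is the set of these words.

For a surjection $s\colon [L]\to[K]$, let
\[
\mu_s(x)=\min s^{-1}(x)
\]
be the position of the first occurrence of $x$. The surjection is {\em rigid} if $\mu_s$ is increasing. If $t\colon[M]\to[L]$ is rigid, then $t(y)\leq \mu_t(t(y))\leq y$ for all $y$; in particular $t(1)=1$ when $M>0$. Also $\min t^{-1}(Y)=\mu_t(\min Y)$ for non-empty $Y\subseteq[L]$, so
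\begin{equation}\label{E:mu}
\mu_{s\circ t}=\mu_t\circ\mu_s .
\end{equation}
Hence a composition of rigid surjections is rigid.

\subsection{Connections}

A {\em connection} $(s,i)\colon[L]\leftrightarrow[K]$ consists of functions $s\colon[L]\to[K]$ and $i\colon[K]\to[L]$ such that, for each $x\in[K]$, we have $s(i(x))=x$ and $s(y)\leq x$ for all $y<i(x)$. It follows that
\begin{equation}\label{E:inter}
\mu_s(1)\leq i(1)<\mu_s(2)\leq i(2)<\dots<\mu_s(K)\leq i(K).
\end{equation}
The product of $(t,j)\colon[M]\leftrightarrow[L]$ and $(s,i)\colon[L]\leftrightarrow[K]$ is the connection
\[
(t,j)\cdot(s,i)=(s\circ t,\,j\circ i)\colon[M]\leftrightarrow[K].
\]
The self-dual Ramsey theorem \cite[Theorem~2.1]{So13} reads as follows.

\begin{theorem}\label{T:self}
For all $d>0$ and $K,L\geq 0$ there is $M$ with the following property. Whenever the connections $[M]\leftrightarrow[K]$ are $d$-colored, there is $(t,j)\colon[M]\leftrightarrow[L]$ such that the products $(t,j)\cdot(s,i)$, for $(s,i)\colon[L]\leftrightarrow[K]$, all have the same color.
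\end{theorem}

\section{Algebraic structures}\label{S:alg}

The notions in this section, and the conditions in Subsection~\ref{Su:cond}, are those of \cite{So13}.

\begin{definition}
A {\em composition space} consists of sets $A$ and $Z$, a partial multiplication $a\cdot b$ on $A$, a partial function $(a,z)\mapsto a\act z$ from $A\times Z$ to $Z$, and a function $\partial\colon Z\to Z$, such that
\begin{enumerate}
\item[(a)] $a\act(b\act z)=(a\cdot b)\act z$ when both sides are defined;
\item[(b)] if $a\act z$ is defined, then $a\act\partial z$ is defined and equals $\partial(a\act z)$.
\end{enumerate}
A {\em norm} is a function $|\cdot|$ from $Z$ to a partial order such that, if $|y|\leq|x|$ and $a\act x$ is defined, then $a\act y$ is defined and $|a\act y|\leq|a\act x|$.
\end{definition}

The operations are applied to sets pointwise. We say that $b\in A$ {\em extends} $a\in A$ if $b\act z$ is defined and equal to $a\act z$ whenever $a\act z$ is defined. For $F\subseteq A$ and $S\subseteq Z$, put
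\[
F_a=\{f\in F\mid f\text{ extends }a\},\qquad S_x=\{z\in S\mid\partial z=x\}.
\]

\begin{definition}
A {\em Ramsey domain} consists of a family $\mathcal F$ of subsets of $A$, a family $\mathcal S$ of non-empty subsets of $Z$, and partial operations
\[
\bullet\colon{\mathcal F}\times{\mathcal F}\to{\mathcal F},\qquad
\odot\colon{\mathcal F}\times{\mathcal S}\to{\mathcal S}.
\]
When $G\bullet F$ is defined, so is $g\cdot f$ for all $g\in G$ and $f\in F$, and $G\bullet F=G\cdot F$. When $F\odot S$ is defined, so is $f\act x$ for all $f\in F$ and $x\in S$, and $F\odot S=F\act S$. Moreover, for $F,G\in\mathcal F$ and $S\in\mathcal S$,
\begin{enumerate}
\item[(i)] if $G\odot(F\odot S)$ is defined, so is $(G\bullet F)\odot S$;
\item[(ii)] $\partial S\in\mathcal S$;
\item[(iii)] if $F\odot\partial S$ is defined, then there is $H\in\mathcal F$ such that $H\odot S$ is defined and each element of $F$ is extended by an element of $H$.
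\end{enumerate}
The domain is {\em vanishing} if for each $S\in\mathcal S$ some $\partial^tS$ is a singleton. Over a normed space, it is {\em linear} if for each $S\in\mathcal S$ the norms of the elements of $S$ are linearly ordered.
\end{definition}

In the situation of (i), property (a) gives
\begin{equation}\label{E:assoc}
(G\bullet F)\odot S=G\odot(F\odot S)\quad\text{and}\quad (g\cdot f)\act x=g\act(f\act x)
\end{equation}
for all $g\in G$, $f\in F$, and $x\in S$.

\section{Ramsey and pigeonhole conditions and the abstract theorem}\label{S:abs}

\subsection{The conditions}\label{Su:cond}

Let $({\mathcal F},{\mathcal S})$ be a Ramsey domain, and let $t\geq0$.

\medskip
\noindent{\bf Condition (P$_t$).} {\em For all $d>0$ and $S\in\mathcal S$ there is $F\in\mathcal F$, with $F\odot S$ defined, such that for each $d$-coloring $c$ of $F\odot S$ there is $f\in F$ for which $c(f\act x)$, for $x\in S$, depends only on $\partial^tx$.}
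\medskip

The pigeonhole principle {\bf (P)} is (P$_1$). The Ramsey property {\bf (R)} is the same statement with the conclusion that $f\act S$ is monochromatic. The local pigeonhole principle is the following.

\medskip
\noindent{\bf Condition (LP).} {\em For all $d>0$, $S\in\mathcal S$, and $x\in\partial S$ there are $F\in\mathcal F$ and $a\in A$, with $F\odot S$ and $a\act x$ defined, such that for each $d$-coloring of $F_a\act S_x$ there is $f\in F_a$ with $f\act S_x$ monochromatic.}
\medskip

Since a constant coloring always exists, the set $F$ in (P) and the set $F_a$ in (LP) are non-empty.

\subsection{From (P) to (R)}

The next statement comprises Theorem~4.1 and Corollary~4.3 of \cite{So13}.

\begin{theorem}\label{T:P}
A Ramsey domain with {\rm (P)} has {\rm (P$_t$)} for every $t$. If it is also vanishing, then it has {\rm (R)}.
\end{theorem}

\begin{proof}
Fix $d$ and induct on $t$. For $t=0$ we only need a non-empty $F$ with $F\odot S$ defined, and (P) supplies one.

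Assume (P$_t$), and let $S\in\mathcal S$. Let $F$ witness (P$_t$) for $\partial S$, take $H$ as in (iii), and let $G$ witness (P) for $T=H\odot S$. We show that $G\bullet H$ witnesses (P$_{t+1}$) for $S$. If $h\in H$ extends $f\in F$, then
\[
f\act\partial x=h\act\partial x=\partial(h\act x)\quad\text{for all }x\in S.
\]
In particular, $F\odot\partial S\subseteq\partial T$.

Let $c$ be a $d$-coloring of $(G\bullet H)\odot S=G\odot T$. There are $g\in G$ and a $d$-coloring $\bar c$ of $\partial T$ with $c(g\act y)=\bar c(\partial y)$ for $y\in T$. Pick $f\in F$ so that $\bar c(f\act z)$, for $z\in\partial S$, depends only on $\partial^tz$, and pick $h\in H$ extending $f$. For $x\in S$, the color
\[
c((g\cdot h)\act x)=\bar c(\partial(h\act x))=\bar c(f\act\partial x)
\]
depends only on $\partial^{t+1}x$, as required.

For the last assertion, choose $t$ so that $\partial^tS$ is a singleton.
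\end{proof}

\subsection{From (LP) to (P)}

The next statement comprises Theorem~5.3 and Corollary~5.4 of \cite{So13}.

\begin{theorem}\label{T:LP}
Let $({\mathcal F},{\mathcal S})$ be a linear Ramsey domain over a normed composition space, with all sets in $\mathcal S$ finite. Then {\rm (LP)} implies {\rm (P)}. If the domain is vanishing, then {\rm (LP)} implies {\rm (R)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:P}, it suffices to prove (P). Fix $d$. Condition (P) is the case $X=\partial S$ of the following claim, which we prove by induction on the size of $X$, for all $S$ at once.

\smallskip
{\em For $S\in\mathcal S$ and $X\subseteq\partial S$ there is $F\in\mathcal F$, with $F\odot S$ defined, such that for each $d$-coloring of $F\odot S$ some $f\in F$ makes each of the sets $f\act S_y$, $y\in X$, monochromatic.}
\smallskip

If $X=\emptyset$, any $F$ supplied by (LP) for $S$ will do. Otherwise, by (ii) and linearity, $X$ has an element $x$ of largest norm. Take $F$ and $a$ from (LP) for $S$ and $x$, and put $T=F\odot S$. For each $y\in X$ the element $a\act y$ is defined, because $|y|\leq|x|$. So (b) gives
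\begin{equation}\label{E:fib}
f\act S_y\subseteq T_{a\act y}\quad\text{for all }f\in F_a,\ y\in X.
\end{equation}
As $F_a$ and $S_y$ are non-empty, $X'=a\act(X\setminus\{x\})$ is a subset of $\partial T$. It is smaller than $X$, so the claim holds for $T$ and $X'$ with some witness $G$.

Let $c$ be a $d$-coloring of $(G\bullet F)\odot S=G\odot T$. Pick $g\in G$ making $g\act T_{y'}$ monochromatic for each $y'\in X'$. Then pick $f\in F_a$ so that $z\mapsto c(g\act z)$ is constant on $f\act S_x$. The set $(g\cdot f)\act S_y$ is monochromatic for $y=x$ by the choice of $f$, and for the other $y\in X$ by \eqref{E:fib} and the choice of $g$. So $G\bullet F$ is a witness for $S$ and $X$.
\end{proof}

\section{Proof of the self-dual Ramsey theorem}\label{S:self}

\subsection{Insensitivity to repeated letters}

Let $\Sigma$ be a finite non-empty set. A coloring $c$ of $\Sigma^M$ and a rigid surjection $t\colon[M]\to[L]$ determine the coloring
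\[
c^t(s)=c(s\circ t)
\]
of $\Sigma^L$, which we call a {\em reduct} of $c$ of length $L$. A reduct of a reduct of $c$ is again a reduct of $c$.

\begin{definition}
Let $1\leq p<q\leq L$. A coloring of $\Sigma^L$ is {\em insensitive at} $(p,q)$ if, for every word $s$ with $s(q)=s(p)$, replacing the letter in position $q$ by $s(1)$ does not change the color of $s$.
\end{definition}

\begin{lemma}\label{L:ins}
For all $d,L>0$ there is $M$ such that every $d$-coloring of $\Sigma^M$ has a reduct of length $L$ that is insensitive at all pairs.
\end{lemma}

\begin{proof}
Fix $d$. For $n\geq1$ and $r\geq0$, call a $d$-coloring of $\Sigma^L$ {\em $(n,r)$-good} if it is insensitive at every pair $(p,q)$ such that
\[
p<n,\qquad\text{or}\qquad p=n\ \text{ and }\ q>L-r.
\]
We prove the following by lexicographic induction on $(n,r)$.

\smallskip
{\em For every $L>0$ there is $M$ such that every $d$-coloring of $\Sigma^M$ has an $(n,r)$-good reduct of length $L$.}
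\smallskip

The lemma follows by taking $n=L$. For $(1,0)$, let $M=L$. For $(n+1,0)$ and a given $L$, use the statement for $(n,L)$. It remains to pass from $(n,r)$ to $(n,r+1)$.

Fix $L$ and put $m=L-r$. If $m\leq n$, there is no new pair to consider. So assume $m>n$; the one new pair is then $(n,m)$. Put
\[
N=d^{|\Sigma|^L}\quad\text{and}\quad L'=L+N-1.
\]
By the inductive assumption for $L'$, it suffices to show that every $(n,r)$-good coloring $c$ of $\Sigma^{L'}$ has an $(n,r+1)$-good reduct of length $L$.

For $0\leq i\leq j\leq N$, let $t_{ij}\colon[L']\to[L]$ be the word
\[
1,2,\dots,m-1,\ \underbrace{1,\dots,1}_{i},\ \underbrace{m,\dots,m}_{j-i},\ \underbrace{n,\dots,n}_{N-j},\ m+1,\dots,L.
\]
There are only $N$ $d$-colorings of $\Sigma^L$. Hence there are $i<j$ such that
\begin{equation}\label{E:php}
c(s\circ t_{ii})=c(s\circ t_{jj})\quad\text{for all }s\in\Sigma^L.
\end{equation}
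Put $t=t_{ij}$. Since $i<j$ and $n<m$, this is a rigid surjection. We check that $c^t$ is $(n,r+1)$-good. Let $(p,q)$ be one of the relevant pairs, let $s(q)=s(p)$, and let $s'$ be $s$ with the letter in position $q$ replaced by $s(1)$.

If $(p,q)=(n,m)$, then $s\circ t=s\circ t_{ii}$ and $s'\circ t=s\circ t_{jj}$. So $c^t(s)=c^t(s')$ by \eqref{E:php}.

Otherwise either $p<n$, or $p=n$ and $q>m$. Each $y\in t^{-1}(q)$ satisfies $y\geq q>p$, and in the second case $y=q+N-1>L'-r$. Thus $c$ is insensitive at $(p,y)$ for every such $y$. Since $t(1)=1$ and $t(p)=p$, the word $s\circ t$ has $s(1)$ in position $1$ and $s(p)$ in position $p$. We obtain $s'\circ t$ from it by changing $s(p)$ to $s(1)$ in the positions $y\in t^{-1}(q)$, one at a time. Positions $1$ and $p$ are never touched, so no change affects the color. Again $c^t(s)=c^t(s')$.
\end{proof}

\subsection{The dual Ramsey theorem}

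\begin{corollary}[Graham--Rothschild \cite{GR71}]\label{C:dual}
For all $d>0$ and $0<K\leq L$ there is $M$ with the following property. Whenever the rigid surjections $[M]\to[K]$ are $d$-colored, there is a rigid surjection $w\colon[M]\to[L]$ such that the words $s\circ w$, for rigid surjections $s\colon[L]\to[K]$, all have the same color.
\end{corollary}

\begin{proof}
Choose $R\geq L$ so that $\{2,\dots,R\}$ is large enough for Ramsey's theorem with $d$, $k=K-1$, and $l=L-1$. Take $M$ from Lemma~\ref{L:ins} for the alphabet $[K]$ and the length $R$. Extend the given coloring arbitrarily to a $d$-coloring $c$ of $[K]^M$, and take a rigid surjection $t\colon[M]\to[R]$ with $c^t$ insensitive at all pairs.

For $I\subseteq\{2,\dots,R\}$, let $u_I\colon[R]\to[|I|+1]$ be the rigid surjection that has the letters $2,3,\dots,|I|+1$, in this order, on $I$, and the letter $1$ elsewhere. For every rigid surjection $v\colon[R]\to[K]$,
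\begin{equation}\label{E:first}
c^t(v)=c^t(u_{I(v)}),\quad\text{where }I(v)=\{\mu_v(2),\dots,\mu_v(K)\}.
\end{equation}
Indeed, go through the positions $q$ that are not first occurrences, and replace the letter in position $q$ by $v(1)=1$. Each replacement preserves the color, by insensitivity at $(\mu_v(v(q)),q)$, and the final word is $u_{I(v)}$.

By the choice of $R$, there is $H\subseteq\{2,\dots,R\}$ of size $L-1$ such that $c^t(u_I)$ is the same for all $I\subseteq H$ of size $K-1$. For a rigid surjection $s\colon[L]\to[K]$, we have $I(s\circ u_H)\subseteq H$ by \eqref{E:mu}. So, by \eqref{E:first}, the color $c(s\circ u_H\circ t)$ does not depend on $s$. Take $w=u_H\circ t$.
\end{proof}

\subsection{Doubling}

We now code each letter $x$ by the two letters $2x-1$ and $2x$, and let the first occurrence of $2x$ record the value of the injection at $x$.

\begin{proof}[Proof of Theorem~\ref{T:self}]
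If $K=0$ or $K>L$, there is at most one connection $[L]\leftrightarrow[K]$, and $M=L$ works with the identity connection. So assume $0<K\leq L$.

For a rigid surjection $u\colon[M]\to[2P]$, let $\Phi(u)$ be the pair of functions
\[
y\mapsto\lceil u(y)/2\rceil\quad(y\in[M]),\qquad x\mapsto\mu_u(2x)\quad(x\in[P]).
\]
This pair is a connection $[M]\leftrightarrow[P]$, because $u$ takes the value $2x$ at $\mu_u(2x)$ and only smaller values before it.

Take $M$ from Corollary~\ref{C:dual} for $d$, $2K$, and $2L$. Let $c$ be a $d$-coloring of the connections $[M]\leftrightarrow[K]$. There is a rigid surjection $w\colon[M]\to[2L]$ such that $c(\Phi(v\circ w))$ is the same for all rigid surjections $v\colon[2L]\to[2K]$. We show that $(t,j)=\Phi(w)$ is as required.

Given $(s,i)\colon[L]\leftrightarrow[K]$, define $v\colon[2L]\to[2K]$ by
\[
v(z)=\begin{cases}
2x,&\text{if $z=2i(x)$ for some $x\in[K]$;}\\
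2s(\lceil z/2\rceil)-1,&\text{otherwise.}
\end{cases}
\]
Then $\mu_v(2x-1)=2\mu_s(x)-1$ and $\mu_v(2x)=2i(x)$, so $v$ is a rigid surjection by \eqref{E:inter}. Since $s(i(x))=x$, we also have $\lceil v(z)/2\rceil=s(\lceil z/2\rceil)$ for all $z$. Using this and \eqref{E:mu}, we get
\[
\lceil v(w(y))/2\rceil=s(t(y))\quad\text{and}\quad
\mu_{v\circ w}(2x)=\mu_w(2i(x))=j(i(x)).
\]
That is, $\Phi(v\circ w)=(t,j)\cdot(s,i)$. By the choice of $w$, the color of this product does not depend on $(s,i)$.
\end{proof}

\section{Remarks}\label{S:rem}

\subsection{Variants}

The Graham--Rothschild theorem with $a\leq K$ constants asks for Corollary~\ref{C:dual} with all rigid surjections equal to the identity on $[a]$. Let $u^+$ be the word $1,\dots,a$ followed by $u$. Then $(s\circ w)^+=s\circ w^+$ whenever $s$ is the identity on $[a]$. So it suffices to apply Corollary~\ref{C:dual} to the coloring $u\mapsto c(u^+)$ and take $w^+$. The case $a=K$ is the Hales--Jewett theorem.

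The partial version of the self-dual theorem \cite[Subsection~8.3]{So13} concerns connections $(s,i)$ onto $[K]$ of varying length in which $i(K)$ is the last position. These are the augmented surjections $(s,p)$ of that paper, with $i(x)=\max p^{-1}(x)$. This version follows from Theorem~\ref{T:self} by coloring each connection according to its restriction to $[i(K)]$. Indeed, take the resulting $(t,j)$, restrict it to $[j(L)]$, and pad each $s$ with $1$'s to length $L$.

\subsection{Bounds}

Put $e(L)=L-1+d^{|\Sigma|^L}$, and let $E(L)$ be the result of applying $e$ to $L$ a total of $L$ times. The proof of Lemma~\ref{L:ins} gives an $M$ that is at most the result of applying $E$ to $L$ a total of $L$ times. Ramsey numbers have tower-type bounds \cite{ER52}. Hence the proofs above bound $M$, in Theorem~\ref{T:self} and in the Graham--Rothschild theorem, by functions in Grzegorczyk's class ${\mathcal E}^5$. For comparison, \cite{Ty14} records the class ${\mathcal E}^6$ for Shelah's bound in the Graham--Rothschild theorem. It obtains ${\mathcal E}^5$ for colorings of one-variable words, with the additional conclusion, not obtained here, that the variables lie in consecutive blocks.

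\end{document}
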